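\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\E}{{\cal E}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Hardy's contradiction requires an observable whose ideal
measurement signals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Vaidman traced Hardy's contradiction between Lorentz observers to the
failure of the product rule for elements of reality. It is shown that,
for the predicted elements of reality of two particles, such a
contradiction requires a joint observable whose ideal measurement would
transmit signals in both directions. If the observable has $k$ values
and its ideal measurement lets one side change a probability on the
other by at most $s$, the contradictory runs have total probability at
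most $2k^{3/2}s$, and at most $52s^2$ when $k=2$. These bounds hold for
all states, all local measurements and all finite dimensions. Both powers
of $s$ are optimal, and the dependence on $k$ cannot be removed.
\end{abstract}

\maketitle

Hardy \cite{Ha92} described a two-particle experiment in which the
certain predictions of different Lorentz observers cannot be combined,
and concluded that elements of reality cannot be Lorentz invariant.
Cohen and Hiley \cite{CH} attributed the difficulty to the noncovariance
of collapse. Vaidman \cite{Va93,Va97} attributed it to the ``product
rule'', by which the values $A=\alpha$ and $B=\beta$ of commuting
observables imply $AB=\alpha\beta$, and to the related ``and rule''. He
argued that a Lorentz-invariant description is possible once these rules
are dropped, and Marchildon \cite{Ma} reached the same conclusion from a
light-cone criterion of reality. These analyses leave open for which
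observables, and how often, the rules fail.

Relativity itself distinguishes between joint observables. The
time-symmetric formula \cite{ABL} used in Vaidman's analysis refers to
ideal measurements, which project the state on an eigenspace and do
nothing else. For most observables of two separated particles, an
instantaneous ideal measurement would allow superluminal signalling
\cite{AA,So,PV,BGNP}. The closest earlier result that I know concerns
nondegenerate observables. If the ideal measurement of such an observable
does not signal, its eigenstates are maximally entangled on their
supports \cite{PV,BGNP}, and for maximally entangled states Hardy's
construction fails \cite{Ha93}. This does not cover degenerate
observables such as products, whose eigenspaces contain partially
entangled states, and it says nothing about measurements that signal
only a little. The known bounds on the probability of Hardy's
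event \cite{Ha93,RZS} do not involve signalling.

In this paper I will show that the probability of a contradiction is
bounded by the signalling power of the joint observable, and I will find
the optimal powers in this bound. It follows that for two particles the
product rule never fails among predicted values of observables whose ideal
measurement is compatible with relativity.

Two simple examples show the difference. Let two spin-1/2 particles be
prepared in $\alpha\ket{\up\up}+\beta\ket{\dn\dn}$, with
$\alpha\beta\neq0$, so that $\sigma_{1z}\sigma_{2z}=1$ is certain, and let
one spin component of each be measured. Observers who disagree about the
order of the measurements give different histories of the collapse. Can
one of them predict $\sigma_{1z}=1$ while the other predicts
$\sigma_{2z}=-1$? The first prediction requires particle 2 to be found in
$\ket\up$, and the second requires particle 1 to be found in $\ket\dn$.
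This pair of outcomes never occurs. Here the ideal measurement of the
product does not signal: with its result ignored, it amounts to applying
the local unitaries $\sigma_{1z}$ and $\sigma_{2z}$ together with
probability $1/2$.

Now take Hardy's experiment in the form given in Ref.~\cite{Va97}. The
initial state is
\begin{equation}
 \tfrac1{\sqrt3}\left(\ket{\up\up}+\ket{\up\dn}+\ket{\dn\up}\right),
 \label{hardy}
\end{equation}
and with probability $1/12$ both particles are found in
$(\ket\up-\ket\dn)/\sqrt2$. One observer then predicts $\ket\dn$ for
particle 1 and another predicts $\ket\dn$ for particle 2, although the
projector on $\ket{\dn\dn}$ is certain to have the value 0. An ideal
measurement of this projector signals. It leaves the state
$(\ket\up+\ket\dn)/\sqrt2$ of particle 1 intact if particle 2 is in
$\ket\up$, and makes it completely mixed if particle 2 is in $\ket\dn$.

Let us turn to the general experiment. Alice holds particle 1 and Bob
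holds particle 2. The Hilbert spaces have arbitrary finite dimensions, the
free Hamiltonian is zero, and the initial state $\rho$ may be mixed. The
particles undergo spacelike separated measurements, described by arbitrary
positive-operator-valued measures with finitely many outcomes, $a$ for
Alice and $b$ for Bob. Elements of reality refer to the two regions just
before these measurements. As in Hardy's argument, they are the values
that some Lorentz observer predicts with certainty.

An observer who sees Bob's measurement first assigns a conditional state
to particle 1. Let $P_b$ be the projector on its support, and let $Q_a$ be
the corresponding projector for particle 2. A joint observable refers to
both regions, so it can be predicted only from $\rho$. Let $C$ be such an
observable, with $k$ spectral projectors $\Pi_0,\dots,\Pi_{k-1}$ and with
$\Pi_0\rho=\rho$. I call a run \emph{contradictory} if
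\begin{equation}
 \Pi_0\,(P_b\otimes Q_a)=0 ,
 \label{contra}
\end{equation}
that is, if the conjunction of the two local predictions excludes the
predicted value of $C$. Every conflict between predicted values of local
observables $A$, $B$ and of a function $C=f(A,B)$ implies (\ref{contra}).
Let $p$ be the total probability of all contradictory runs.

The ideal measurement of $C$, with the result ignored, acts on states and
on observables as
\begin{equation}
 \E(X)=\sum_l\Pi_lX\Pi_l .
\end{equation}
To measure its signalling power, let Alice and Bob share any state of the
particles and of local ancillas. Bob applies one of two local
trace-preserving operations, then $\E$ acts, and then Alice performs a
yes--no test on her particle and ancilla. Let $s$ be the supremum of the
change that Bob's choice can make in the probability of ``yes''. The case
$s=0$ is the semicausality of Ref.~\cite{BGNP}.

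\emph{Theorem. In every such experiment}
\begin{equation}
 p\le 2k^{3/2}s ,
 \label{main}
\end{equation}
\emph{and for $k=2$ also}
\begin{equation}
 p\le 52\,s^2 .
 \label{two}
\end{equation}
\emph{There are families of experiments with $s\to0$ in which
$p\ge(1-o(1))s^2>0$ for $k=2$, and in which $p\ge s/46>0$ for any given
$k\ge3$. If $k$ is allowed to grow, there is a family with $s\to0$ and
$p\to1$.}

Since the roles of Alice and Bob can be exchanged, $s$ in (\ref{main}) and
(\ref{two}) may be taken as the smaller of the signalling powers in the
two directions.

The proofs use one consequence of the definition of $s$. Give Bob a copy
$2'$ of his particle, and let $\E'$ be the map $\E$ acting on particles 1
and $2'$. For every operator $X$ on Alice's particle and ancilla,
\begin{equation}
 \|\E(X)-\E'(X)\|\le2s\|X\| .
 \label{swap}
\end{equation}
Indeed, Bob can either exchange 2 with $2'$ or do nothing. For $0\le X\le1$
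the expectations of $\E(X)$ and $\E'(X)$ therefore differ by at most $s$
in every state. This gives (\ref{swap}) for Hermitian $X$, by considering
$(1+X/\|X\|)/2$. For general $X$, add a qubit to the ancilla and use
$\ket0\bra1\otimes X+\ket1\bra0\otimes X^\dagger$. (Exchange with a copy
is a familiar device in the study of causal influence, see
Ref.~\cite{BPTV}.)

I will prove (\ref{main}) in a stronger form, which also counts runs that
are nearly contradictory. For $\zeta\ge0$ let $p_\zeta$ be the total
probability of the runs with $\|\Pi_0(P_b\otimes Q_a)\|\le\zeta$. Then
\begin{equation}
 p_\zeta\le k^{3/2}(2s+\zeta) .
 \label{strong}
\end{equation}

Decompose $\rho$ into pure states, all of which lie in the range of
$\Pi_0$, and split every measurement operator into operators of rank one.
The supports of the conditional states can only shrink, so every run that
was counted is still counted. It is therefore enough, for (\ref{strong})
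and for (\ref{two}), to treat a pure state $\ket\Psi=\Pi_0\ket\Psi$ and
measurements given by vectors with $\sum_a\ket a\bra a=1$ and
$\sum_b\ket b\bra b=1$. Write
\begin{equation}
 m_{ab}=\bra a\bra b\Psi\rangle,\qquad
 \bra b\Psi\rangle=\sqrt{\nu_b}\,\ket{x_b},\qquad
 \bra a\Psi\rangle=\sqrt{\mu_a}\,\ket{y_a},
\end{equation}
where $\ket{x_b}$ and $\ket{y_a}$ are unit vectors of particles 1 and 2,
and $\sum_a\mu_a=\sum_b\nu_b=1$. Let $S$ be the set of pairs $(a,b)$ with
$m_{ab}\ne0$ and $\|\Pi_0\ket{x_b}\ket{y_a}\|\le\zeta$. We have to bound
$p_\zeta=\sum_S|m_{ab}|^2$.

The first step is to express the contradiction through $\E$. Since
$\ket\Psi$ lies in the range of $\Pi_0$,
\begin{equation}
 \E\big(\ket{x_b}\bra a\big)\ket\Psi=\sqrt{\mu_a}\;\Pi_0\ket{x_b}\ket{y_a},
 \label{key}
\end{equation}
and for $(a,b)\in S$ this vector has norm at most $\zeta\sqrt{\mu_a}$.
Let $d$ be the dimension of particle 2. Put $2'$ in a maximally entangled
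state $\ket\Omega$ with a further system, so that
$\bra\Omega Y\ket\Omega=\Tr Y/d$ for operators $Y$ on $2'$. Define
\begin{equation}
 q_{ab}=\big\|\E'\big(\ket{x_b}\bra a\big)\ket\Psi\ket\Omega\big\|^2,
 \qquad q_a=\max_{b:\,(a,b)\in S}q_{ab},
\end{equation}
and let $X_a=\ket{x_b}\bra a$ for a $b$ that attains the maximum. If $a$
has no partner in $S$, put $q_a=0$ and $X_a=0$. Take orthonormal states
$\ket{e_a}$ and a unit vector $\ket e$ of Alice's ancilla. The operator
$X=\sum_a\ket{e_a}\bra e\otimes X_a$ has norm at most 1, because
$\sum_aX_a^\dagger X_a\le\sum_a\ket a\bra a=1$. Applying (\ref{swap}) to
it gives
\begin{equation}
 \sum_a\big\|[\E(X_a)-\E'(X_a)]\ket\Psi\ket\Omega\big\|^2\le4s^2 .
\end{equation}
Together with (\ref{key}) and the triangle inequality, this yields
\begin{equation}
 \Big(\sum_aq_a\Big)^{1/2}\le2s+\zeta .
 \label{qsum}
\end{equation}

The second step is to write $m_{ab}$ as the trace of a matrix whose square
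is controlled by $q_{ab}$. Taking matrix elements on particle 1 only,
define the $d\times d$ matrices
\begin{equation}
 D^l_{ab}=\sqrt{\nu_b}\,\bra a\Pi_l\ket{x_b},\qquad
 H^l_b=\sum_aD^{l\dagger}_{ab}D^l_{ab}=\nu_b\bra{x_b}\Pi_l\ket{x_b},\qquad
 G^l_a=\sum_bD^l_{ab}D^{l\dagger}_{ab},
\end{equation}
where the sums run over all outcomes. Note that $\sum_lD^l_{ab}$ is
$m_{ab}$ times the identity. For any outcome $b'$ of Bob,
\begin{equation}
 \bra{b'}\,\E'\big(\ket{x_b}\bra a\big)\ket\Psi\ket\Omega
 =\sum_l\Pi_l\Big(\ket{x_b}\otimes D^l_{ab'}\ket\Omega\Big),
\end{equation}
where $\Pi_l$ on the right acts on 1 and $2'$. The terms with different
$l$ are orthogonal. Taking squared norms and summing over $b'$, we obtain
$d\,\nu_bq_{ab}=\sum_l\Tr(H^l_bG^l_a)$. Let $D_{ab}$, $H_b$ and $G_a$ be
the direct sums of these matrices over $l$. They have size $kd$, and
\begin{equation}
 \Tr D_{ab}=d\,m_{ab},\qquad
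 \big\|H_b^{1/2}G_a^{1/2}\big\|_2^2=\Tr(H_bG_a)=d\,\nu_bq_{ab},
 \label{traces}
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

Put $K_{ab}=D_{ab}H_b^{-1/2}$ and $L_{ab}=G_a^{-1/2}D_{ab}$, with inverses
taken on the supports. Since $D_{ab}^\dagger D_{ab}\le H_b$ and
$D_{ab}D_{ab}^\dagger\le G_a$, we have
$D_{ab}=K_{ab}H_b^{1/2}=G_a^{1/2}L_{ab}$. Hence
\begin{equation}
 D_{ab}^2=K_{ab}\big(H_b^{1/2}G_a^{1/2}\big)L_{ab},\qquad
 \sum_a\|K_{ab}\|_2^2\le kd,\qquad\sum_b\|L_{ab}\|_2^2\le kd ,
 \label{factor}
\end{equation}
the two sums being the ranks of $H_b$ and $G_a$. The case $s=\zeta=0$ is
already settled. For a contradictory pair $q_{ab}=0$, so $D_{ab}^2=0$, so
$\Tr D_{ab}=0$, and the pair cannot occur.

For the general case I use the inequalities of Weyl and Horn \cite{HJ}.
They imply that for $n\times n$ matrices and any $r>0$,
\begin{equation}
 \sum_i|\lambda_i(KYL)|^r\le\sum_i[\sigma_i(K)\sigma_i(Y)\sigma_i(L)]^r ,
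\end{equation}
where the $\lambda_i$ are eigenvalues and the $\sigma_i$ are singular
values in decreasing order. If $D^2=KYL$, the choice $r=2/3$ and two
applications of H\"older's inequality give
\begin{equation}
 |\Tr D|^2\le\sqrt n\,\Big(\sum_i|\lambda_i(D^2)|^{2/3}\Big)^{3/2}
 \le\sqrt n\;\|K\|_2\|Y\|_2\|L\|_2 .
\end{equation}
By (\ref{traces}) and (\ref{factor}), every $(a,b)\in S$ thus satisfies
\begin{equation}
 |m_{ab}|^2\le\frac{\sqrt k}{d}\,
 \big(\sqrt{\nu_b}\,\|K_{ab}\|_2\big)\big(\sqrt{q_a}\,\|L_{ab}\|_2\big).
\end{equation}
Summing over $S$ with the Cauchy--Schwarz inequality,
\begin{equation}
 p_\zeta\le\frac{\sqrt k}{d}
 \Big(kd\sum_b\nu_b\Big)^{1/2}\Big(kd\sum_aq_a\Big)^{1/2}
 \le k^{3/2}(2s+\zeta)
\end{equation}
by (\ref{qsum}). This proves (\ref{strong}), and with it (\ref{main}).

Consider next a two-valued observable, as in Hardy's experiment. Take
$\zeta=0$. We may assume that $s^2\le1/52$ and that $S$ is not empty,
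since otherwise (\ref{two}) is trivial. Put $R=\Pi_0-\Pi_1$, so that
$\E(X)=(X+RXR)/2$. Let Alice's ancilla be a copy $1'$ of her particle, and
let $X$ in (\ref{swap}) be the exchange of 1 and $1'$. With subscripts
showing the particles on which $R$ acts, we get
\begin{equation}
 \|R_{12}R_{1'2}-R_{12'}R_{1'2'}\|\le4s .
\end{equation}
Fix one contradictory pair, with conditional states $\ket x$ and $\ket y$.
Then $R\ket x\ket y=-\ket x\ket y$, so for every unit vector $\ket\xi$ of
particles 1 and 2,
\begin{equation}
 \big\|(R_{12}R_{1'2}+R_{12'})\,\ket\xi_{12}\ket x_{1'}\ket y_{2'}\big\|\le4s .
 \label{vec}
\end{equation}
Define the Hermitian operators $U=\bra yR\ket y$ on particle 1 and
$V=\bra xR\ket x$ on particle 2. Project the vector in (\ref{vec}) in three
ways: on $\ket x_{1'}\ket y_{2'}$, on the complement of $\ket y_{2'}$, and
on the complement of $\ket x_{1'}$. The second projection removes the first
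term, and the third removes the second term. The results are, respectively,
\begin{equation}
 \|RV+U\|\le4s,\qquad U^2\ge1-16s^2,\qquad V^2\ge1-16s^2 .
 \label{UV}
\end{equation}
Taking the adjoint in the first of these and applying it to eigenvectors of
$R$, we find $\|(U+V)\ket\Psi\|\le4s$, and
$\|(U-V)\ket{x_b}\ket{y_a}\|\le4s$ for all $(a,b)\in S$.

Let $U_\pm$ and $V_\pm$ be the projectors on the positive and negative
eigenspaces of $U$ and $V$, and let $J=U_+V_++U_-V_-$. By (\ref{UV}),
$|U+V|\ge2\sqrt{1-16s^2}$ on the range of $J$, and $|U-V|$ obeys the same
bound on the range of $1-J$. Therefore, for $(a,b)\in S$,
\begin{equation}
 \|J\ket\Psi\|\le\eta,\qquad\|(1-J)\ket{x_b}\ket{y_a}\|\le\eta,\qquad
 \eta=\frac{2s}{\sqrt{1-16s^2}}\le\frac13 .
\end{equation}
With $u=\|U_-\ket{x_b}\|^2$ and $v=\|V_-\ket{y_a}\|^2$, the second
inequality reads $(1-2u)(1-2v)\ge1-2\eta^2$. The two factors thus have a
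common sign $\epsilon$, and each has modulus at least $1-2\eta^2$. This means
that $\|U_{-\epsilon}\ket{x_b}\|\le\eta$ and
$\|V_{-\epsilon}\ket{y_a}\|\le\eta$. The sign is determined by $b$ alone,
and also by $a$ alone. The identity
$1=U_{-\epsilon}+V_{-\epsilon}+\epsilon(U_+V_+-U_-V_-)$ gives
\begin{equation}
 m_{ab}=\sqrt{\nu_b}\,\bra aU_{-\epsilon}\ket{x_b}
 +\sqrt{\mu_a}\,\bra bV_{-\epsilon}\ket{y_a}
 +\epsilon\,\bra a\bra b(U_+V_+-U_-V_-)\ket\Psi .
\end{equation}
By completeness of the two measurements, the squared moduli of each of the
three terms sum over $S$ to at most $\eta^2$. Hence
$p\le9\eta^2=36s^2/(1-16s^2)\le52s^2$, which is (\ref{two}).

Three examples establish the rest of the theorem. In each of them I use the
fact that replacing a unitary by another at operator distance $\delta$
changes any probability by at most $\delta$.

For $k=2$, take two qubits and a small angle $\theta>0$. Let $Z_\theta$ have
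the value $+1$ on $\ket{0_\theta}=\cos\theta\ket0-\sin\theta\ket1$ and $-1$
on $\ket{1_\theta}=\sin\theta\ket0+\cos\theta\ket1$. Put
\begin{equation}
 R=\ket0\bra0\otimes Z_0-\ket1\bra1\otimes Z_\theta,\qquad
 \ket\Psi=\sqrt\theta\,\ket0\ket0+\sqrt{1-\theta}\,\ket1\ket{1_\theta},
\end{equation}
so that $R\ket\Psi=\ket\Psi$. The operator $R$ is within $\theta$ of the
product unitary $Z_0\otimes Z_{\theta/2}$. Since $\E$ applies $R$ with
probability $1/2$ and Bob has two choices, $s\le\theta$. Let the local
orthonormal bases contain
$\ket a\propto\sqrt{1-\theta}\sin\theta\ket0-\sqrt\theta\ket1$ and
$\ket b=\ket{0_\theta}$. The conditional states are $\ket0$ and $\ket1$,
and $R\ket0\ket1=-\ket0\ket1$. The run is contradictory, and
\begin{equation}
 p\ge\frac{\theta(1-\theta)\sin^2\theta\cos^2\theta}
 {\theta+(1-\theta)\sin^2\theta}=\theta^2\,[1-O(\theta)] .
\end{equation}

The other two examples have the form $C=WC_0W^\dagger$, where $C_0$ does
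not signal and $W$ is unitary. Here $\E$ contains $W$ and $W^\dagger$ once
each, so $s\le4\|W-1\|$.

For $k\ge3$, take two $k$-level particles and let $C_0$ have the value
$i-j$ modulo $k$ on $\ket i\ket j$. Its ideal measurement replaces an
operator on particle 1 by its diagonal part, so it does not signal. For
small $t>0$ choose
\begin{equation}
 \ket\Psi\propto\ket{00}+\ket{11}+t\ket{22},\qquad
 \ket a\propto\ket0+\ket2,\qquad
 \ket b\propto-t^3\ket0+\ket1+\ket2 ,
\end{equation}
and complete $\ket a$ and $\ket b$ to orthonormal bases. The product of the
two conditional states is
\begin{equation}
 \ket\chi\propto\big(-t^3\ket0+\ket1+t\ket2\big)\big(\ket0+t\ket2\big),
\end{equation}
which is orthogonal to $\ket\Psi$. Its component in the eigenspace $C_0=0$
is proportional to $-t^3\ket{00}+t^2\ket{22}$ and has norm at most $t^2$.
This component and the complementary one span a plane orthogonal to
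$\ket\Psi$. Let $W$ be the rotation of this plane that takes the normalized
complementary component to $\ket\chi$. Then $W\ket\Psi=\ket\Psi$ and
$\|W-1\|\le\sqrt2\,t^2$. The eigenspace $C=0$ contains $\ket\Psi$ and is
orthogonal to $\ket\chi$, so the run is contradictory. Thus
\begin{equation}
 s\le4\sqrt2\,t^2,\qquad
 p\ge\frac{t^2(1-t^2)^2}{2(2+t^2)(2+t^6)}=\frac{t^2}8\,[1-O(t^2)],
\end{equation}
and $p\ge s/46$ for small $t$.

Finally, take two $d$-level particles with $d\ge3$, both measured in the
standard basis. Let $r=(d-1)^{1/3}$ and $\ket w=d^{-1/2}\sum_j\ket j$, and
put
\begin{equation}
 M=1-(1+r)\ket w\bra w,\qquad\ket\Psi\propto\sum_{ij}M_{ij}\ket i\ket j .
\end{equation}
The conditional states are the columns and rows of $M$, so the overlap of
$\ket{x_b}\ket{y_a}$ with $\ket\Psi$ is proportional to $(M^3)_{ab}$. But
$M^3=1-d\ket w\bra w$ has zero diagonal. All runs with $a=b$ are therefore
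contradictory for any observable that has $\ket\Psi$ as a nondegenerate
eigenstate. With $\ket\Phi=d^{-1/2}\sum_j\ket j\ket j$, their total
probability is
\begin{equation}
 \frac{(r^3-r)^2}{(r^3+1)(r^3+r^2)}=\langle\Phi|\Psi\rangle^2 ,
\end{equation}
which tends to 1 as $d\to\infty$. Let $C_0$ be nondegenerate, with an
eigenbasis of maximally entangled states that includes $\ket\Phi$. Its
ideal measurement maps an operator on particle 1 to a multiple of the
identity, so it does not signal. Let $W$ be the plane rotation taking
$\ket\Phi$ to $\ket\Psi$. Since $\langle\Phi|\Psi\rangle>0$, we obtain
$s\le4\|\ket\Psi-\ket\Phi\|\to0$ and $p\to1$, with $k=d^2$. This completes
the proof of the theorem.

The theorem gives an exact criterion for the product rule itself.
\emph{For observables $A$ of particle 1 and $B$ of particle 2, there is an
experiment in which the predicted values of $A$, $B$ and $AB$ violate the
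product rule if and only if the ideal measurement of $AB$ signals in both
directions.} Necessity follows from (\ref{main}). For sufficiency, note that
if $B$ has no zero eigenvalue, the ideal measurement of $AB$ acts on
Alice's operators as the ideal measurement of $A$, and if $B=0$ it does
nothing. In both cases Bob cannot signal. Signalling in both directions
thus requires each of $A$ and $B$ to have both a zero and a nonzero
eigenvalue. Calling the corresponding eigenvectors $\ket\up$ and $\ket\dn$,
the state (\ref{hardy}) gives a violation with probability $1/12$.

The theorem also restores the ``and rule'' for any commuting family of
predicted observables, provided that each member is local or has an ideal
measurement that does not signal. Merge the joint members into one
observable $C$. Its map $\E$ is the composition of their maps, and a
composition of nonsignalling maps does not signal \cite{BGNP}, so $s=0$.
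Let $P\ge P_b$ and $Q\ge Q_a$ project on the predicted values of the local
members. By (\ref{main}), the projector $\Pi_0(P\otimes Q)$ is nonzero in
every run that occurs. \emph{The values predicted by all Lorentz observers
then belong to one common eigenvector of the family, and they satisfy every
algebraic relation among its members.}

These conclusions have definite limits. They are special to two particles:
the three-particle argument of Pitowsky \cite{Pi,CPP} violates the product
rule in every run using products of two spin components, whose ideal
measurements do not signal. They concern predicted values: if values
inferred from both pre- and post-selection are admitted, the product rule
fails already for the singlet \cite{Va93}. They concern one commuting
family at a time, since iterating the rule across noncommuting families
leads to contradictions of the Kochen--Specker type \cite{Pe}. Hardy's proof
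of Bell nonlocality is unaffected, because it uses only separate local
measurements. I do not claim that the constant 52 or the power $k^{3/2}$ is
optimal.

Within these limits, the disagreement between Refs.~\cite{CH} and
\cite{Va97} can be made precise. Frame dependence of the collapse is not
enough for a contradiction, as Vaidman maintained. For two particles,
however, the product rule fails among predicted values only for a joint
observable whose ideal measurement would be a superluminal signal, and the
size of that signal bounds how often it fails.

\end{document}
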